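\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{ON THE COMMON SOLUTIONS OF TODA LATTICE AND BOUSSINESQ EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\^arstea and Grecu found two rational solutions shared by the Toda lattice and
the Boussinesq equation and conjectured that there are more. It is proved that
there is no other nonconstant rational one. The common solutions built from
polynomials and exponentials are also completely determined: only single
solitons with certain complex wave numbers have to be added. A larger class
does exist among theta functions. It contains real nonsingular cnoidal waves
and a family of solutions of genus two. The zero set of every common solution
is shown to be smooth, and this implies that a common theta function solution
has at most two phases.
\end{abstract}

\section{Introduction}

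Rational solutions entered soliton theory through the KdV equation
\cite{amm}, \cite{am}. Ablowitz and Satsuma \cite{as} obtained them as long
wave limits of multisoliton solutions and treated in this way the Boussinesq
equation too. Its rational solutions were later constructed in higher orders
\cite{gps}, \cite{cd}, and those of lump type were classified \cite{lwy}.

For the Toda lattice, rational and mixed rational-soliton solutions were given
by C\^arstea and Grecu \cite{cg}. Casorati determinants now provide rational
solutions \cite{my}, mixed solutions \cite{wz} and complexitons \cite{mm} of
arbitrary order; see \cite{zhang} for a review. Both equations also have theta
function solutions of arbitrarily large genus \cite{dub}, \cite{kmp}.

These constructions deal with one equation at a time. In the last section of
\cite{cg} the lattice index is identified with the space variable $x$, and the
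two equations
\begin{equation}\label{toda}
\left[D_t^2-4\sinh^2\left(\frac{D_x}{2}\right)\right]f\cdot f=0,
\end{equation}
\begin{equation}\label{bous}
\left[D_t^2-D_x^2-\frac1{12}D_x^4\right]f\cdot f=0
\end{equation}
are compared. Here $D_x$, $D_t$ are the Hirota operators. That comparison can
be summarized as follows:
\begin{itemize}
\item the polynomials
\begin{equation}\label{list}
x\pm t,\qquad x^2-t^2-1/4
\end{equation}
and their translates solve both equations;
\item the cubic $4(x\pm t)^3-(x\pm t)\mp2t$ is also listed for both equations;
\item it is conjectured that there are further common rational solutions, with
$f$ not necessarily a polynomial. The abstract of \cite{cg} states the
conjecture without the word ``rational''.
\end{itemize}
We know of no later work on this question.

By a \emph{common solution} we mean a function $f\not\equiv0$ which satisfies
(\ref{toda}) and (\ref{bous}) and is meromorphic for all complex $x$ and for
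$t$ in some disc. Two solutions are \emph{equivalent} if they differ by a
translation and a factor $\exp(c_0+c_1x+c_2t+c_3xt)$. These operations preserve
both equations. We write $u=\partial_x^2\ln f$.

The aim of this paper is to decide both forms of the conjecture and to find how
far the class of common solutions extends. The results are:
\begin{itemize}
\item[I.] If $u$ is rational in $x$ and not constant, then $f$ is equivalent to
one of the polynomials (\ref{list}).
\item[II.] If $f$ is a finite sum of polynomials times exponentials of linear
forms, then it is equivalent to $1$, to one of (\ref{list}), or to a soliton
\begin{equation}\label{sol}
1+e^{px+\omega t},\qquad \omega^2=p^2+\frac{p^4}{12}=2\cosh p-2,\quad p\ne0 .
\end{equation}
There are infinitely many such $p$, and none is real.
\item[III.] The zero set of every common solution is a smooth complex curve. A
common solution given by a theta function, of any dimension and any
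polarization, can be expressed by a theta function of at most two variables.
\item[IV.] There is a one-parameter family of real nonsingular cnoidal waves,
and a one-parameter family of theta functions of smooth curves of genus two,
which solve both equations. The polynomials (\ref{list}) are long wave limits
of these families, taken with suitable phases.
\end{itemize}
So the conjecture is false for rational solutions and true in its wider form,
and the bound in III is sharp. The second section proves I and corrects the
statement about the cubic. The third proves II. In the fourth the zeros of a
general common solution are analysed, and in the last one the two periodic
families are constructed.

\section{Rational solutions}

After division by $2f^2$ the two equations read
\begin{equation}\label{todal}
1+(\ln f)_{tt}=\frac{f(x+1,t)f(x-1,t)}{f(x,t)^2},
\end{equation}
\begin{equation}\label{bousl}
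(\ln f)_{tt}=u+\frac12u^2+\frac1{12}u_{xx}.
\end{equation}
Near a generic point of a curve of zeros or poles, $f$ is a nonvanishing
holomorphic function times $(x-X(t))^m$ or $(t-t_0)^m$, with $m\neq0$. In the
first case the most singular term of (\ref{bousl}) is
$m(m-1)/[2(x-X)^4]$, so $m=1$. In the second case only the left side of
(\ref{bousl}) is singular, which is impossible. Hence a common solution is
holomorphic, and $f(\cdot,t)$ never vanishes identically. In particular a ratio
of polynomials can be a solution only if it is a polynomial.

Subtracting (\ref{toda}) from (\ref{bous}) eliminates the time derivative:
\begin{equation}\label{elim}
\sum_{k\ge3}\frac{D_x^{2k}}{(2k)!}\,f\cdot f=0 .
\end{equation}
This says that the value of $f(x+h,t)f(x-h,t)$ at $h=1$ is the sum of its
Taylor coefficients at $h^0$, $h^2$ and $h^4$. A solution of (\ref{bous}) is a
common solution exactly when it satisfies (\ref{elim}).

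Suppose now that $u$ is rational in $x$ for each $t$, and fix $t$. Then
$f=e^{\varphi(x)}P(x)$, where $\varphi$ is a polynomial and $P$ is a monic
polynomial of some degree $N$. By (\ref{todal}) and (\ref{bousl}) the function
$\exp[\varphi(x+1)+\varphi(x-1)-2\varphi(x)]$ is rational, so $\varphi''$ is a
constant $u_0$. Write
\[
P(x+h)P(x-h)=\sum_{k=0}^N h^{2k}\pi_k(x),\qquad
\pi_k=(-1)^k\binom Nk x^{2N-2k}+\dots ,
\]
with $\pi_k=0$ for $k>N$. Equation (\ref{elim}) becomes
\[
e^{u_0}\sum_{k=0}^N\pi_k
=\left(1+u_0+\frac{u_0^2}{2}\right)\pi_0+(1+u_0)\pi_1+\pi_2 .
\]
The polynomials $\pi_0,\dots,\pi_N$ have distinct degrees and so are linearly
independent. Therefore
\begin{equation}\label{N2}
N\le2,\qquad e^{u_0}=1+u_0+u_0^2/2 .
\end{equation}
If $N\ge1$ we also have $e^{u_0}=1+u_0$, and then $u_0=0$.

It remains to find the time dependence. The number of zeros $N(t)$ is lower
semicontinuous, so it equals its maximum on a small disc. There the
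coefficients of $P$ and $\varphi$ are holomorphic in $t$, and $u_0$ is constant
by (\ref{N2}). The formulas obtained on this disc hold everywhere by analytic
continuation. Letting $x\to\infty$ in (\ref{bousl}) gives
$\varphi_{tt}=u_0+u_0^2/2$. For $N=0$ we obtain only the solutions with
constant $u=u_0$. For $N=1,2$ the factor $e^\varphi$ is removed by an
equivalence, and (\ref{bous}) becomes
\[
PP_{tt}-P_t^2=PP_{xx}-P_x^2+\tfrac14P_{xx}^2 .
\]
For $P=x-X(t)$ this gives $\dot X=\pm1$. For $P=x^2+\alpha(t)x+\beta(t)$ it
gives
\[
\ddot\alpha=0,\qquad \ddot\beta=\dot\alpha^2-2,\qquad
\dot\alpha(\alpha\dot\alpha-2\dot\beta)=0,\qquad
\beta\ddot\beta-\dot\beta^2=2\beta-\alpha^2+1 .
\]
If $\dot\alpha\ne0$, the first three relations imply $\dot\alpha^2=4$,
$\ddot\beta=2$ and $\dot\beta^2=\alpha^2$, and the last one reads $0=1$. So
$\alpha$ is constant, and we translate it to zero. Then
$\beta=-(t-t_0)^2-1/4$. Conversely, the polynomials (\ref{list}) satisfy
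(\ref{bous}), and they satisfy (\ref{elim}) because their degree is at most
two. This proves I.

In particular there is no common cubic. For $f=4(x-t)^3+a(x-t)+2t$ the left
side of (\ref{toda}) equals $24(a+1)$, while that of (\ref{bous}) equals
$8(3a-1)$. The cubic of \cite{cg} has $a=-1$, so it solves only the Toda
equation. The Boussinesq cubic has $a=1/3$.

\section{Mixed rational-soliton solutions}

We consider now finite sums
\begin{equation}\label{exppol}
f=\sum_{j\geq0}P_j(x,t)\,e^{p_jx+\omega_jt},
\end{equation}
with nonzero complex polynomials $P_j$ and distinct exponents
$K_j=(p_j,\omega_j)\in\mathbb C^2$. This class contains the multisolitons,
quasisolitons, positons and complexitons over the zero background. The symbols
of (\ref{toda}) and (\ref{bous}) are
\[
\mathcal P_T(K)=\omega^2-W_T(p),\qquad \mathcal P_B(K)=\omega^2-W_B(p),
\]
where $W_T=2\cosh p-2$ and $W_B=p^2+p^4/12$.

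We first need some information on the nonzero roots of $W_T(p)=W_B(p)$. They
are the zeros of
\begin{equation}\label{series}
\sum_{k\ge0}\frac{p^{2k}}{(2k+6)!}.
\end{equation}
This is an entire function of $p^2$ of order $1/2$, so there are infinitely
many. Each root is transcendental, because by Lindemann's theorem \cite{baker}
a nonzero $p$ and $e^p$ cannot both be algebraic. Since $W_T'^2=W_T(W_T+4)$, a
multiple root would satisfy the nontrivial algebraic equation
$W_B'^2=W_B(W_B+4)$. So at every nonzero root
\begin{equation}\label{simple}
W_B\ne0,\qquad W_T'\ne W_B' .
\end{equation}

To locate the roots we may take $p=a+ib=re^{i\theta}$ with $a,b\ge0$. As a
series in $y=p^2/56$, (\ref{series}) has positive nonincreasing coefficients.
Multiplication by $1-y$ shows that it has no zero with $|y|<1$ (the
Enestr\"om--Kakeya argument). So $r^2\ge56$, and the equation for $p$ takes the
form
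\[
e^p=\frac{p^4}{12}(1+\rho),\qquad
|\rho|=\left|\frac{12}{p^2}+\frac{24-12e^{-p}}{p^4}\right|<0.23 .
\]
Taking moduli,
\begin{equation}\label{mod}
\ln(0.77\,r^4/12)<a<\ln(1.23\,r^4/12).
\end{equation}
Thus $a>5.3$. The upper bound divided by $r$ decreases for $r^2\ge56$, so
$\cos\theta<0.78$ and $\theta>0.67$. Taking arguments, $b-4\theta$ lies within
$0.24$ of a multiple of $2\pi$. On the other hand
$b-4\theta\ge7.48\sin\theta-4\theta>1$ for $0.67\le\theta\le\pi/2$, by
concavity. Hence $b>4\theta+2\pi-0.24>8.7$, and $r>10$. A second use of
(\ref{mod}) gives $a>6$ and $\cos\theta<0.7$. We have shown that every nonzero
root satisfies
\begin{equation}\label{loc}
|p|>10,\qquad 6<|\mathrm{Re}\,p|<|\mathrm{Im}\,p| .
\end{equation}

Let (\ref{exppol}) be a common solution. Order the exponents lexicographically
by $(\mathrm{Re}\,p,\mathrm{Im}\,p,\mathrm{Re}\,\omega,\mathrm{Im}\,\omega)$.
This order is compatible with addition, and after an equivalence
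$0=K_0<K_1<K_2<\cdots$. In each bilinear equation the coefficient of every
exponential must vanish. The exponent $0$ shows that $P_0$ is a common
solution. By Section 2 we may assume that it is $1$ or one of (\ref{list}).

Suppose that there is a second term, and put $K_1=(p,\omega)$. The exponent
$K_1$ shows that $\phi=e^{px+\omega t}P_1/P_0$ satisfies the linearizations of
(\ref{bousl}) and (\ref{todal}) at $P_0$:
\begin{align*}
\phi_{tt}&=[1+(\ln P_0)_{xx}]\,\phi_{xx}+\phi_{xxxx}/12,\\
\phi_{tt}&=[1+(\ln P_0)_{tt}]\,[\phi(x+1,t)+\phi(x-1,t)-2\phi(x,t)] .
\end{align*}
Expand $P_1/P_0=r_0+r_1+\cdots$ at infinity in homogeneous rational functions
of degrees $m,m-1,\dots$, with $r_0\ne0$. The expansions of $(\ln P_0)_{xx}$
and $(\ln P_0)_{tt}$ begin with the same term of degree $-2$, namely
\[
\hat u=0,\qquad \hat u=-(x\pm t)^{-2},\qquad\hbox{or}\qquad
\hat u=-(x-t)^{-2}-(x+t)^{-2},
\]
according to the degree of $P_0$.

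The terms of degree $m$ give $\omega^2=W_B(p)=W_T(p)$. Since $K_1\ne0$, this
forces $p\ne0$. The terms of degree $m-1$ give
$(2\omega\partial_t-W'\partial_x)r_0=0$ for both $W=W_B$ and $W=W_T$. By
(\ref{simple}) $r_0$ is a constant, which we scale to $1$. The next terms give
\begin{equation}\label{r1}
(2\omega\partial_t-W_B'\partial_x)r_1=p^2\hat u,\qquad
(2\omega\partial_t-W_T'\partial_x)r_1=\omega^2\hat u .
\end{equation}
It follows that $\partial_xr_1=\mu\hat u$ and $\partial_tr_1=\nu\hat u$ with
constants $\mu,\nu$, where $\mu=(\omega^2-p^2)/(W_B'-W_T')\neq0$. So
$\mu\hat u_t=\nu\hat u_x$.

If $P_0$ is quadratic, the poles of $\hat u$ on the two lines require both
$\nu=\mu$ and $\nu=-\mu$, which is impossible. If $P_0=x+\epsilon t$ with
$\epsilon=\pm1$, then $\nu=\epsilon\mu$ and (\ref{r1}) yields
\[
\omega^2(2\epsilon\omega-W_B')-p^2(2\epsilon\omega-W_T')=0 .
\]
Substitute $\omega=\pm\sqrt{W_B}$ and $W_T'=\pm\sqrt{W_B(W_B+4)}$. For each
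choice of signs the left side behaves as $-p^7/36$ at infinity. The product
over the four choices is therefore a nonzero polynomial with rational
coefficients which vanishes at $p$. This contradicts the transcendence of $p$.
Hence $P_0=1$, and $P_1$ is a constant because $r_0$ is. If there is no third
term we obtain the soliton (\ref{sol}), which does solve both equations.

Suppose that there is a third term. The only ways to write $K_2$ as a sum of
two exponents are $0+K_2$ and possibly $K_1+K_1$, and the latter contributes
nothing since $\mathcal P(0)=0$. So the preceding argument applies to $K_2$ as
well: it satisfies (\ref{sol}), and $P_2$ is a constant. Both $p_1$ and $p_2$
satisfy (\ref{loc}) and have positive real part. Let $Q$ be the polynomial,
possibly zero, which stands in (\ref{exppol}) at the exponent $K_1+K_2$. The
coefficient of this exponent gives
\begin{equation}\label{two}
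\mathcal P(K_1+K_2+\nabla)Q+P_1P_2\,\mathcal P(K_1-K_2)=0,\qquad
\mathcal P=\mathcal P_T,\ \mathcal P_B .
\end{equation}
Define $z_j$, $\gamma_j$ and $S$ by
\[
z_j^2=e^{p_j},\qquad \omega_j=z_j-z_j^{-1}=\frac{p_j\gamma_j}{\sqrt{12}},\qquad
S=(\gamma_1-\gamma_2)^2+3(p_1-p_2)^2 .
\]
Then $\gamma_j^2=p_j^2+12$, and
\begin{align*}
\mathcal P_T(K_1+K_2)&=-\omega_1\omega_2\frac{(z_1z_2-1)^2}{z_1z_2},&
\mathcal P_T(K_1-K_2)&=\omega_1\omega_2\frac{(z_1-z_2)^2}{z_1z_2},\\
\mathcal P_B(K_1+K_2)&=-\frac{p_1p_2}{12}(S+12p_1p_2),&
\mathcal P_B(K_1-K_2)&=\frac{p_1p_2}{12}\,S .
\end{align*}
Since $|z_j|>e^3>20$, we have $\mathcal P_T(K_1+K_2)\ne0$, so $Q$ is a
constant. The two equations (\ref{two}) then say that the Toda and Boussinesq
phase shifts agree: $S(z_1z_2-1)^2=(S+12p_1p_2)(z_1-z_2)^2$. Equivalently,
\[
S=\frac{12\,p_1p_2\,(\omega_1-\omega_2)^2}
{\omega_1\omega_2\,z_1z_2\,[1+(z_1z_2)^{-1}]^2}.
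\]
By (\ref{loc}) we have $0.27|p_j|^2<|\omega_j|<0.31|p_j|^2$, and the
denominator exceeds $0.99|\omega_1\omega_2|^2$ in modulus. With
$M=\max(|p_1|,|p_2|)>10$ we get
\begin{equation}\label{Sup}
|S|\le\frac{2300\,|\omega_1-\omega_2|^2}{|p_1p_2|^3}
\le\frac{0.23\,|\omega_1-\omega_2|^2}{M^2}.
\end{equation}

We show that $S$ cannot be so small. Let $\gamma(p)=p\sqrt{1+12/p^2}$, with the
principal root, in the half plane $\mathrm{Re}\,p>6$. Then
$\gamma_j=\epsilon_j\gamma(p_j)$ with $\epsilon_j=\pm1$, and there are two
cases.

If $\epsilon_1\epsilon_2=1$, we use the bounds $|\gamma'|^2\le3/2$ and
$|(p\gamma)'|\le\sqrt{12}\,|p|$, valid in this half plane. Integrating along
the segment from $p_1$ to $p_2$ gives
\[
|S|\ge\tfrac32|p_1-p_2|^2,\qquad |\omega_1-\omega_2|\le M|p_1-p_2| .
\]
By (\ref{Sup}) this forces $p_1=p_2$, and so $K_1=K_2$, a contradiction.

If $\epsilon_1\epsilon_2=-1$, then
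\[
S=4(p_1-e^{i\pi/3}p_2)(p_1-e^{-i\pi/3}p_2)+24
+2[\gamma(p_1)\gamma(p_2)-p_1p_2].
\]
By (\ref{loc}) the angle between $p_1$ and $p_2$ is less than $\pi/4$ or
greater than $\pi/2$. So $p_1$ makes an angle of at least $\pi/12$ with one of
$e^{\pm i\pi/3}p_2$, and of at least $\pi/3$ with the other. The first term
therefore has modulus at least $4M^2\sin(\pi/12)\sin(\pi/3)>0.89M^2$. The
second is less than $0.24M^2$. The third has modulus less than $0.26M^2$,
because $|\gamma(p_j)/p_j-1|<0.062$. Thus $|S|>0.39M^2$. But
$|\omega_1-\omega_2|<0.62M^2$, and (\ref{Sup}) gives $|S|<0.09M^2$, again a
contradiction.

So there is no third term, and II is proved. In particular the two equations
share no quasisoliton and no two-soliton solution.

\section{Zeros of the common solutions}

In this section $f$ is an arbitrary common solution. Move any chosen point to
the origin. Give $x$ the weight $1$ and $t$ the weight $2$, and let $F_n(x,t)$
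be the part of lowest weight in the Taylor series of $f(x+n,t)$,
$n\in\mathbb Z$. It is a weighted homogeneous polynomial. If $N_n$ is its
degree in $t$, then for small $y=x^2/t$
\[
\ell_n=\ln F_n=\mathrm{const}+e_n\ln x+N_n\ln t+a_ny+b_ny^2+c_ny^3+\cdots,
\]
with integers $e_n,N_n\ge0$. The part of lowest weight in (\ref{bous}) gives
$\ell_{tt}=\ell_{xx}^2/2+\ell_{xxxx}/12$ for every $n$. Dropping the index, we
have
\begin{align*}
\ell_{tt}&=t^{-2}(-N+2ay+6by^2+\cdots),\\
\ell_{xx}&=-e\,x^{-2}+t^{-1}(2a+12by+30cy^2+\cdots),\\
\ell_{xxxx}&=-6e\,x^{-4}+t^{-2}(24b+360cy+\cdots).
\end{align*}
The terms in $x^{-4}$ give $e(e-1)=0$. The next terms give
\begin{align}
a=0,\qquad b=N/10\qquad&\hbox{if } e=1,\label{e1}\\
b=-N/2-a^2,\qquad 2a=24ab+30c\qquad&\hbox{if } e=0.\label{e0}
\end{align}
In particular $F_n$ is a multiple of $1$ or $x$ when $N_n=0$.

When $N_n\ge1$ we have $\ell_{n,tt}\not\equiv0$, and the part of lowest weight
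in (\ref{toda}) is $F_{n+1}F_{n-1}=F_n^2\,\ell_{n,tt}$. Taking logarithms and
writing $\Delta$ for the second difference in $n$, we obtain
\begin{equation}\label{rec}
\Delta e=0,\qquad \Delta N=-2,\qquad \Delta a=-\frac{2a}{N},\qquad
\Delta b=-\frac{6b}{N}-\frac{2a^2}{N^2}.
\end{equation}

Consider a maximal interval of integers on which $N_n\ge1$. It is finite,
because $\Delta N=-2$ on it. Renumber it as $n=1,\dots,L-1$, where $L\ge2$.
Then $N_0=N_L=0$ and
\[
N_n=n(L-n),\qquad \Delta(N^2)=2L^2+2-12N .
\]
Also $e_n$ is an affine function on $0\le n\le L$ with values $0$ or $1$, so it
is constant. If $e=1$, then (\ref{e1}) gives $\Delta b=-1/5$ while (\ref{rec})
gives $\Delta b=-3/5$. Hence $e=0$.

The sequences $a_n$ and $N_n$ satisfy the same linear recurrence in
(\ref{rec}), and both vanish at $n=0$. So $a_n=\chi N_n$ for a constant $\chi$,
and $b_n=-N_n/2-\chi^2N_n^2$ by (\ref{e0}). The last relation in (\ref{rec})
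now reduces to
\begin{equation}\label{chi}
\chi^2(L^2-3N_n)=-1,\qquad n=1,\dots,L-1 .
\end{equation}
For $L\ge4$ this is impossible, since $N_1\ne N_2$. For $L=3$ it gives
$\chi^2=-1/3$, so at $n=1$ we have $N=2$, $a^2=-4/3$ and $b=1/3$. As $F_1/t^2$
is a polynomial of degree at most two in $y$, its coefficient at $y^3$
vanishes. This means $c+ab+a^3/6=0$, that is $c=-a/9$. The second relation in
(\ref{e0}) becomes $2a=14a/3$, which is false. So $L=2$ and $\chi=\pm i$.

We conclude that at each zero of a common solution the part of lowest weight is
a constant multiple of
\begin{equation}\label{local}
x\qquad\hbox{or}\qquad t\pm ix^2 .
\end{equation}
Thus \emph{$f$, $f_x$ and $f_t$ never vanish simultaneously}, and at most two
poles of $u$ can collide. This proves the first part of III.

We apply this to a common solution of the form
\begin{equation}\label{theta}
f_Z(x,t)=e^{q(x,t)}\,\vartheta(Ux+Vt+Z),\qquad U,V,Z\in\mathbb C^d .
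\end{equation}
Here $q$ is a polynomial of degree at most two, and $\vartheta$ is a theta
function of an abelian variety $X=\mathbb C^d/\Lambda$ with arbitrary
polarization. The equations are assumed for one value of $Z$ only.

Two standard reductions \cite{bl} keep the form (\ref{theta}). First, the
Zariski closure of the subgroup $\{Ux+Vt\}$ is an abelian subvariety, and we
restrict $\vartheta$ to its translate through $Z$. Second, a nonzero theta
function is, up to the exponential of a quadratic polynomial, the pull-back of
a theta function with ample divisor on a quotient abelian variety, and we pass
to this quotient. So we may assume that $\{Ux+Vt\}$ is Zariski dense in $X$ and
that the divisor $\Theta$ of $\vartheta$ is ample.

The difference of the two sides of (\ref{todal}), or of (\ref{bousl}), is a
meromorphic function on $X$ evaluated at $Ux+Vt+Z$. It vanishes on a Zariski
dense set, hence identically. By density again, no $f_{Z'}$ vanishes
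identically. So $f_{Z'}$ is a common solution for every $Z'\in\mathbb C^d$.

On $\Theta$ the derivatives $\partial_U\vartheta$ and $\partial_V\vartheta$
have the same factors of automorphy as $\vartheta$. They are therefore sections
of the ample line bundle $\mathcal O(\Theta)|_\Theta$. If $d\ge3$, then
$\dim\Theta\ge2$ and these two sections have a common zero $Z'$. The solution
$f_{Z'}$ then vanishes at the origin together with both first derivatives,
contrary to (\ref{local}). Hence $d\le2$, which completes the proof of III.

In particular a simple abelian variety of dimension at least three, such as the
Jacobian of a very general curve of genus at least three, gives no common
solution with nonconstant $u$.

\section{Extended class of common solutions}

We show now that one and two phases do occur. Following the usual method
\cite{nak}, \cite{dub}, an addition formula reduces each bilinear equation to
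finitely many numerical conditions. We then solve the conditions for both
equations together near the long wave limit.

Let $\delta$ be a small parameter, and suppose that
\begin{equation}\label{add}
f(x+h,t+k)\,f(x-h,t-k)=\sum_j C_j(x,t)\,H_j(\delta h,\delta k)
\end{equation}
with finitely many even entire functions $H_j$. Denote by $H^{a,b}$ the
coefficient of $h^ak^b$ in $H(h,k)$. Then $f$ satisfies (\ref{bous}) and
(\ref{elim}), and so is a common solution, provided that each $H=H_j$ satisfies
\begin{equation}\label{c1}
H^{0,2}-H^{2,0}-\delta^2H^{4,0}=0,
\end{equation}
\begin{equation}\label{c2}
H^{6,0}+\delta^2H^{8,0}+\delta^4H^{10,0}+\cdots=0 .
\end{equation}
For the Weierstrass functions with invariants $g_2,g_3$ the addition formula
\cite{ww} is
\begin{equation}\label{sig}
\sigma(z+w)\sigma(z-w)=E_1(z)E_0(w)-E_0(z)E_1(w),
\end{equation}
where
\[
E_0=\sigma^2\wp=1+\frac{g_2}{24}w^4+\frac{g_3}{30}w^6+\cdots,\qquad
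E_1=\sigma^2=w^2-\frac{g_2}{120}w^6+\cdots .
\]

For one phase we take
\begin{equation}\label{one}
f=e^{\delta^2(x^2+\beta t^2)/2}\,\sigma\big(\delta(x-st)+z_0\big).
\end{equation}
Then (\ref{add}) holds with $H_j=e^{h^2+\beta k^2}E_j(h-sk)$, $j=0,1$. The four
conditions are holomorphic in $\delta^2,\beta,s,g_2,g_3$. At $\delta=0$ they
are
\[
\beta=1,\qquad s^2=1,\qquad \frac12-\frac{g_2}{120}=0,\qquad
\frac16+\frac{g_2}{24}+\frac{g_3}{30}=0 .
\]
They have the solutions $\beta=1$, $s=\pm1$, $g_2=60$, $g_3=-80$, with nonzero
Jacobian. The implicit function theorem continues these to all small $\delta$,
and by uniqueness the parameters are real for real $\delta$.

Since $60^3-27\cdot80^2>0$, the period lattice is rectangular. With $z_0$ equal
to the imaginary half period,
\[
u=\delta^2\left[1-\wp\big(\delta(x-st)+z_0\big)\right]
\]
is real, smooth and periodic, and the Toda field $1+(\ln f)_{tt}$ is positive
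for small $\delta$. These cnoidal waves solve both equations exactly. With
$z_0=0$ instead, $f/\delta\to x\mp t$ as $\delta\to0$.

For two phases we take two sigma functions $\sigma$ and $\tilde\sigma$, with
invariants $(g_2,g_3)$ near $(0,1)$ and $(\tilde g_2,\tilde g_3)$ near
$(0,-1)$. We couple them by
\[
\Sigma(z_1,z_2)=e^{\kappa\partial_1\partial_2}\,\sigma(z_1)\tilde\sigma(z_2)
=\sum_{m\ge0}\frac{\kappa^m}{m!}\,\sigma^{(m)}(z_1)\,\tilde\sigma^{(m)}(z_2).
\]
The functions $\sigma$, $E_0$, $E_1$ are bounded by $Ce^{C|z|^2}$, uniformly
for such invariants. By Cauchy's estimate their $m$-th derivatives are
$O(C_1^m\sqrt{m!})$ on compact sets, with $C_1$ independent of the set. So for
small $\kappa$ this series and the similar ones below are entire in the
variables and holomorphic in the parameters.

In the product $\Sigma(z+w)\Sigma(z-w)$ the two operators
$\partial_1\partial_2$ add up to
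$(\partial_{z_1}\partial_{z_2}+\partial_{w_1}\partial_{w_2})/2$. Together with
(\ref{sig}) this shows that the product is a linear combination, with
coefficients depending on $z$, of the four even functions
\[
G_{ij}(w_1,w_2)=e^{\kappa\partial_1\partial_2/2}\,E_i(w_1)\tilde E_j(w_2),
\qquad i,j=0,1 .
\]
We put $\kappa=\lambda\delta^2$ and
\begin{equation}\label{twoph}
f=e^{\delta^2(\alpha x^2+\beta t^2)/2}\;
\Sigma\big(\delta(x-s_1t),\,\delta(x+s_2t)\big).
\end{equation}
Then (\ref{add}) holds with
$H_{ij}=e^{\alpha h^2+\beta k^2}G_{ij}(h-s_1k,h+s_2k)$. We fix $g_3=1$. There
remain eight conditions for the eight unknowns
$\alpha,g_2,\tilde g_2,\tilde g_3,\beta,s_1,s_2,\lambda$.

At $\delta=0$ the conditions (\ref{c2}) for $H_{11}$, $H_{10}$, $H_{01}$,
$H_{00}$ are
\[
\alpha=0,\qquad \frac{\alpha^2}{2}-\frac{g_2}{120}+\frac{\tilde g_2}{24}=0,
\qquad \frac{\alpha^2}{2}-\frac{\tilde g_2}{120}+\frac{g_2}{24}=0,
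\]
\[
\frac{\alpha^3}{6}+\frac{\alpha(g_2+\tilde g_2)}{24}
+\frac{1+\tilde g_3}{30}=0 .
\]
The conditions (\ref{c1}) for $H_{00}$, $H_{10}$, $H_{01}$ are
\[
\beta=\alpha,\qquad s_1^2=1,\qquad s_2^2=1 .
\]
For $H_{11}$ the left side of (\ref{c1}) vanishes identically at $\delta=0$, so
we divide it by $\delta^2$. Up to $O(\kappa^2)$ the quadratic part of $G_{11}$
is $2\kappa w_1w_2$, and $H_{11}^{4,0}=1+O(\kappa)$. The divided condition is
holomorphic, and at $\delta=0$ it reads
\[
2\lambda(1+s_1s_2)+1=0 .
\]
These eight equations are solved by
\[
\alpha=\beta=g_2=\tilde g_2=0,\qquad \tilde g_3=-1,\qquad s_1=s_2=1,\qquad
\lambda=-1/4 .
\]
The Jacobian there is block triangular. Its diagonal blocks are nonzero
numbers, apart from the block for $(g_2,\tilde g_2)$, whose determinant is
$120^{-2}-24^{-2}\ne0$. By the implicit function theorem, (\ref{twoph}) is a
common solution for every small $\delta\neq0$, with parameters holomorphic in
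$\delta^2$. As $\delta\to0$,
\[
f/\delta^2\to(x-t)(x+t)-1/4 .
\]

It remains to see that these solutions have genus two. Let $\Omega$ be a period
belonging to $\sigma$, so that
$\sigma(z+\Omega)=\pm e^{\eta(z+\Omega/2)}\sigma(z)$. Applying
$e^{\kappa\partial_1\partial_2}$ gives
\[
\Sigma(z_1+\Omega,\,z_2-\kappa\eta)
=\pm e^{\eta(z_1+\Omega/2)}\,\Sigma(z_1,z_2),
\]
and there is a similar relation for $\tilde\sigma$. Thus $\Sigma$ is a theta
function for the lattice generated by the vectors $(\Omega,-\kappa\eta)$ and
$(-\kappa\tilde\eta,\tilde\Omega)$. At $\kappa=0$ it defines the principal
polarization of a product of two elliptic curves. The associated alternating
form is integral and depends continuously on the parameters, so it stays
unimodular, and the Hermitian form stays positive. Hence $\Sigma$ defines a
principally polarized abelian surface.

The linear map from $(x,t)$ to $(z_1,z_2)$ is invertible, so the divisor of
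$\Sigma$ is smooth by III. A principally polarized surface with smooth theta
divisor is the Jacobian of that divisor, which is a curve of genus two
\cite{bl}. An ample divisor is not invariant under any one-parameter group of
translations, so (\ref{twoph}) does not reduce to one phase. The periods of
both families are of order $1/\delta$, so each contains infinitely many
inequivalent solutions. This proves IV.

The lists in I and II are complete, while for theta functions we have obtained
the exact maximal number of phases. We have not decided whether a two-phase
common solution can require a polarization which is not principal. Outside
these three classes our only general result is the description (\ref{local}) of
the zeros.

\end{document}
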